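\documentclass[12pt]{amsart}
\usepackage{times,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Hr}{\mathbb H}
\newcommand{\Nor}{\mathcal N}
\newcommand{\de}{\partial}
\newcommand{\oD}{\overline{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ps}{{\sf Psh}}
\newcommand{\dist}{{\sf dist}}
\newcommand{\tr}{{\sf tr}}
\newcommand{\eps}{\varepsilon}
\def\v{\varphi}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}

\begin{document}
\title[Poisson kernel for convex domains]{The pluricomplex Poisson kernel for arbitrary convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section*{Introduction}

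Let $D\subset\C^n$, $n\geq 2$, be a bounded convex domain and let $L_{D,z}$ be its pluricomplex Green function with pole at $z\in D$. Demailly \cite{De} attached to $L_{D,z}$ a measure $\mu_z$ on $\de D$ which reproduces pluriharmonic functions. For smooth strongly convex domains, Bracci, Patrizio and Trapani \cite{BPT} described this measure by means of the {\sl pluricomplex Poisson kernel} $\Omega_{D,p}$, a maximal plurisubharmonic function with a pole at $p\in\de D$ constructed in \cite{BP}. They proved that $\Omega_{D,p}$ solves an extremal problem of Phragm\'en--Lindel\"of type, and that
\begin{equation}\label{classical}
\Omega_{D,p}(z)=-\frac{\de L_{D,z}}{\de\nu_p}(p),\qquad
d\mu_z(p)=|\Omega_{D,p}(z)|^n\,\omega_{\de D}(p),
\end{equation}
where $\nu_p$ is the outer unit normal and $\omega_{\de D}$ is the volume form given by the Levi determinant.

Huang and Wang \cite{HW} later constructed the kernel on $C^3$ strongly linearly convex domains. Bracci, Saracco and Trapani \cite{BST} constructed it on smooth strongly pseudoconvex domains, and obtained \eqref{classical} when the Green function is symmetric. Arosio, Bracci and Fiacchi \cite{ABF} proved the extremal property and \eqref{classical} for convex domains of finite line type $L$ with $C^L$ boundary. Recently Wang \cite{Wa} showed that the Monge--Amp\`ere equation with a simple boundary pole does not determine the kernel, even in the ball. For non-smooth domains, Momm \cite{Mo} studied the boundary growth of $L_{D,z}$ through the support functions of its sublevel sets, and Wiklund \cite{Wi} studied $\mu_z$ on some domains with corners.

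All the above results on the kernel require both smoothness and some non-degeneracy of the boundary. Here we remove the two assumptions and compute Demailly's measure of {\sl every} bounded convex domain. To do so, we let the kernel depend on a boundary point and on a normal at that point.

For $p\in\de D$ let $N_p$ be the set of outer unit normals at $p$, and let $T_p=\{t(w-p):t>0,\ w\in D\}$ be the open tangent cone. Put $\ell_\nu(v)=-\la v,\nu\ra$ and
\[
C_p=\{v\in\C^n:\ \ell_\nu(v)\hbox{ is real and positive for all }\nu\in N_p\}\subset T_p .
\]
Let $\Hr=\{\sigma\in\C:\Re\sigma>0\}$. A {\sl disc at $p$} is a holomorphic map $f:\Hr\to D$ such that $f(\sigma)=p+\sigma v+o(\sigma)$ as $\sigma\to0$ in $\Hr$. We write $f'(0)=v$; this vector always lies in $C_p$. For $\nu\in N_p$ and $z\in D$ we set
\begin{equation}\label{def}
\begin{split}
a_{D,p,\nu}(z)&=\inf\{\ell_\nu(f'(0)): f\hbox{ is a disc at }p,\ f(1)=z\},\\
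\Omega_{D,p,\nu}(z)&=-2/a_{D,p,\nu}(z).
\end{split}
\end{equation}
This is modelled on the expression of the kernel through complex geodesics in \cite{BPT}, \cite{ABF}.

We call $p$ {\sl regular} if there are a real $n$-dimensional subspace $E$ with $E\cap iE=\{0\}$ and a number $\alpha\in(0,1]$ such that
\begin{equation}\label{regular}
\dist(p+e,D)=O(|e|^{1+\alpha}),\qquad e\in E .
\end{equation}
For instance, all boundary points of a polydisc or of a $C^{1,\alpha}$ convex domain are regular, whatever their type.

\begin{teo}\label{main1}
Let $D\subset\C^n$ be a bounded convex domain, let $p\in\de D$ be regular and let $\nu\in N_p$.
\begin{enumerate}
\item $\Omega_{D,p,\nu}$ is a negative, continuous, maximal plurisubharmonic function with convex sublevel sets. If $\de D$ is $C^1$ or contains no segment, then $\Omega_{D,p,\nu}$ tends to $0$ at every $q\in\de D$ with $\la q-p,\nu\ra\neq0$.
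\item For all $z\in D$ and $v\in T_p$,
\[
\lim_{t\to0^+}\frac{L_{D,z}(p+tv)}{t}=\max_{\nu'\in N_p}\,\Omega_{D,p,\nu'}(z)\,\Re\ell_{\nu'}(v).
\]
In particular, if $N_p=\{\nu\}$ then $\Omega_{D,p,\nu}(z)=-\frac{\de L_{D,z}}{\de\nu}(p)$.
\item $\Omega_{D,p,\nu}$ is the greatest $u\in\ps(D)$ such that $u\leq0$ and
\begin{equation}\label{family}
\limsup_{t\to0^+}t\,u(\gamma(t))\leq-2/\ell_\nu(\gamma'(0))
\end{equation}
for all $C^1$ curves $\gamma:[0,1]\to D\cup\{p\}$ with $\gamma^{-1}(p)=\{0\}$ and $\gamma'(0)\in C_p$.
\end{enumerate}
\end{teo}

By (2), this kernel agrees with those of \cite{BPT} and \cite{ABF} on the domains considered there.

The {\sl normal bundle} $\Nor(D)=\{(p,\nu):p\in\de D,\ \nu\in N_p\}$ is a compact Lipschitz manifold of dimension $2n-1$. We define on it the finite {\sl Levi measure}
\[
\omega_D=|\theta\wedge(d\theta)^{n-1}|,\qquad \theta=\Im\la dp,\nu\ra .
\]
If $\de D$ is $C^{1,1}$, then $\Nor(D)$ is identified with $\de D$ and $\omega_D$ with $\omega_{\de D}$. Our main result is the following.

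\begin{teo}\label{main2}
Let $D\subset\C^n$ be any bounded convex domain. Then $p$ is regular for $\omega_D$-almost every $(p,\nu)$. For every $z\in D$, the measure $\mu_z$ is the image of $|\Omega_{D,p,\nu}(z)|^n\omega_D$ under $(p,\nu)\mapsto p$. Hence, for all $F\in\ps(D)\cap C^0(\oD)$,
\begin{equation*}
\begin{split}
(2\pi)^nF(z)={}&\int_{\Nor(D)}F(p)\,|\Omega_{D,p,\nu}(z)|^n\,d\omega_D(p,\nu)\\
&-\int_D|L_{D,z}|\,dd^cF\wedge(dd^cL_{D,z})^{n-1}.
\end{split}
\end{equation*}
\end{teo}

In particular $\mu_z$ and the projection of $\omega_D$ to $\de D$ have the same null sets, a statement of F. and M. Riesz type. For $C^{1,1}$ convex domains \eqref{classical} holds exactly as written. In the polydisc, integration over the normals gives the classical product kernel (Example \ref{polydisc}).

Convexity cannot be replaced by strong pseudoconvexity. Example \ref{counter} is a real analytic strongly pseudoconvex Reinhardt domain on which both identities in \eqref{classical} fail for the extremal kernel. Thus the symmetry hypothesis of \cite{BST} cannot be dropped. We note that the limits in Theorem \ref{main1} are non-tangential. We make no claim about the unrestricted limits which are obtained in \cite{ABF} under the finite type assumption.

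Theorem \ref{main2} is proved by approximation with smooth strongly convex domains. The difficulty is that the kernel is not continuous with respect to the domain, as one sees already by approximating a disc with polygons. We prove convergence in measure along a suitable sequence, using estimates for complex geodesics which hold on average and do not depend on the curvature.

The paper is organized as follows. Section 1 collects the known facts we need. In Section 2 we study discs at a boundary point and show that the kernel is plurisubharmonic. Sections 3 and 4 complete the proof of Theorem \ref{main1}. In Section 5 we describe $\de D$ at $\omega_D$-almost every point, and in Section 6 we estimate complex geodesics and their limits. Theorem \ref{main2} is proved in Section 7, and Section 8 contains the examples.

\section{Preliminaries}

Except in Example \ref{counter}, $D$ is a bounded convex domain. We write $\la z,w\ra=\sum z_j\overline{w}_j$ and $d^c=i(\overline\de-\de)$, and we drop the indices $D,p,\nu$ when they are clear. Separation of convex sets gives
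\[
T_p=\{v:\Re\ell_\nu(v)>0\hbox{ for all }\nu\in N_p\}.
\]

The Kobayashi distance is normalized by $k_\Hr(1,s)=\frac12|\log s|$ for $s>0$. By Lempert's theorem \cite{Le}, \cite{Le82},
\begin{equation}\label{green}
L_{D,z}(w)=\log\tanh k_D(z,w),
\end{equation}
and for $0<s<e^{-2k_D(z,w)}$ there is a holomorphic $f:\Hr\to D$ with $f(1)=z$ and $f(s)=w$. We shall also use the following standard facts.
\begin{itemize}
\item[(P1)] A bounded holomorphic map on $\Hr$ with almost all boundary values in $\oD$, and with one value in $D$, maps $\Hr$ into $D$.
\item[(P2)] Each compact subset of $T_p$ lies in $(D-p)/t$ for small $t>0$. Hence $k_D(p+tv,p+tv'+o(t))\to0$ as $t\to 0^+$, whenever $v+\C(v'-v)\subset T_p$. This includes the case $v'=v\in T_p$.
\item[(P3)] (Julia) If $\Phi:\Hr\to\Hr$ is holomorphic, then $\Phi(t)/t$ tends to $\inf_{\tau\in\Hr}\Re\Phi(\tau)/\Re\tau$ as $t\to+\infty$.
\item[(P4)] (Phragm\'en--Lindel\"of, \cite[Lemma 5.2]{BPT}) If $U\leq0$ is subharmonic in $\Hr$ and $\limsup_{t\to0^+}tU(t)\leq-c$, then $U(\sigma)\leq-c\,\Re(1/\sigma)$.
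\end{itemize}
For Hardy spaces and Privalov's theorem we refer to \cite{Ga}.

Let $X:\C^n\to\oD$ be the nearest point map and let $D_t=\{u:\dist(u,D)<t\}$. The hypersurface $\de D_t$ is $C^{1,1}$, and $(p,\nu)\mapsto p+t\nu$ is a bi-Lipschitz map of $\Nor(D)$ onto $\de D_t$. Its inverse is $u\mapsto(X(u),(u-X(u))/t)$, which is $1$-Lipschitz for $t=1$. Integrating forms over $\Nor(D)$ is the usual way of defining curvature measures of convex bodies; see \cite{Za}, \cite{Sc}. If $D$ has a smooth defining function $r$, then $\theta=d^cr/|dr|$ on $\de D$, so that $\omega_D=d^cr\wedge(dd^cr)^{n-1}/|dr|^n=\omega_{\de D}$.

Finally, by \cite[Th\'eor\`emes 3.1 and 5.1]{De}, the measures $(dd^c\max\{L_{D,z},s\})^n$ converge weakly, as $s\to0^-$, to a measure $\mu_z$ on $\de D$ of mass $(2\pi)^n$, and
\begin{equation}\label{demailly}
\mu_z(F)=(2\pi)^nF(z)+\int_D|L_{D,z}|\,dd^cF\wedge(dd^cL_{D,z})^{n-1}
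\end{equation}
for $F\in\ps(D)\cap C^0(\oD)$. By linearity this also holds for all $F\in C^\infty(\C^n)$.

\section{Discs at a boundary point}

Fix $(p,\nu)\in\Nor(D)$ and let $V(z)$ be the set of vectors $f'(0)$, where $f$ is a disc at $p$ with $f(1)=z$. Convex combinations of discs at $p$ are discs at $p$. Hence $V(z)$ is convex, and $a$ is a convex function of $z$.

\begin{lemma}\label{julia}
If $f$ is a disc at $p$, then $f'(0)\in C_p$ and, for $\sigma\in\Hr$,
\[
\Re\frac1{\ell(f(\sigma)-p)}\geq\frac1{a(f(\sigma))}\geq\frac{\Re(1/\sigma)}{\ell(f'(0))}.
\]
\end{lemma}

\begin{proof}
Apply (P3) to $\Phi(\tau)=1/\ell_{\nu'}(f(1/\tau)-p)$, with $\nu'\in N_p$. It follows that $\ell_{\nu'}(f'(0))$ is real and positive, and that $\Re\Phi(1)\geq1/\ell_{\nu'}(f'(0))$. Taking the supremum over all discs through a given point yields the first inequality. For the second one use the disc $\zeta\mapsto f\big(1/(\zeta^{-1}\Re\tau+i\,\Im\tau)\big)$, where $\tau=1/\sigma$.
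\end{proof}

In particular, for $z\in D$ and $t>0$,
\begin{equation}\label{bounds}
\begin{gathered}
|\Omega(z)|\leq2\Re\frac1{\ell(z-p)}\leq\frac2{\dist(z,\de D)},\\
|\ell(f(t)-p)|\leq t\,\ell(f'(0)).
\end{gathered}
\end{equation}

The next proof adapts the device by which Lempert \cite{Le} obtained the triangle inequality for his function on convex domains.

\begin{lemma}\label{harnack}
For all $z,w\in D$ we have $a(z)\leq e^{2k_D(z,w)}a(w)$.
\end{lemma}

\begin{proof}
Let $f$ be a disc at $p$ with $f(1)=w$, and let $0<s<e^{-2k_D(z,w)}$. Choose $f_1:\Hr\to D$ with $f_1(1)=z$ and $f_1(s)=w$. Put $f_2(\sigma)=f(\sigma/s)$ and
\[
F=f_2+\lambda\,(f_1-f_2),\qquad\lambda(\sigma)=\frac{(1-s^2)\sigma^2}{\sigma^2-s^2}.
\]
The pole at $s$ cancels, $F(1)=z$, and $0\leq\lambda\leq1$ on $i\R$. By (P1), $F$ maps $\Hr$ into $D$. As $F=f_2+O(\sigma^2)$, we get $f'(0)/s\in V(z)$.
\end{proof}

Thus $\Omega$ is negative and continuous as soon as one disc at $p$ exists. We now construct such discs. For $0<\kappa<1$ and $K>0$ let
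\[
\phi_K(\sigma)=\frac1{\tau+K(1+\tau)^{1-\kappa}},\qquad\tau=1/\sigma .
\]
With $c=\sin(\kappa\pi/2)$, on $\overline\Hr\setminus\{0\}$ we have
\[
cK|1+\tau|^{1-\kappa}\leq\Re(1/\phi_K)\leq|1/\phi_K|\leq(1+K)|1+\tau|,
\]
and therefore
\begin{equation}\label{phi}
|\phi_K|\leq\frac1{cK},\qquad\Re\phi_K\geq\frac{cK}{(1+K)^{1-\kappa}}\,|\phi_K|^{1+\kappa}.
\end{equation}
Moreover $\phi_K(\sigma)/\sigma\to1$ as $\sigma\to0$, and $0<\phi_K(t)\leq t$ for $t>0$. For fixed $K$, the derivative $\phi_K'$ is bounded and $|\phi_K(\sigma)|$ is comparable to $\min\{1,|\sigma|\}$.

\begin{lemma}\label{model}
Let $p$ be regular, with $E,\alpha$ as in \eqref{regular}, and let $\kappa=\alpha/7$.
\begin{enumerate}
\item Let $v\in T_p$ and write $v=v^*+e$ with $v^*\in iE$, $e\in E$. Then for all $\nu'\in N_p$ we have $\Re\ell_{\nu'}=0$ on $E$ and $\ell_{\nu'}(v^*)=\Re\ell_{\nu'}(v)$. In particular $v^*\in T_p\cap iE$.
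\item If $v\in T_p\cap iE$, there are $K,c_1>0$ such that $p+\phi_K(\sigma)v+e\in D$ whenever $\sigma\in\overline\Hr\setminus\{0\}$, $e\in E$ and $|e|^{1+\alpha}\leq c_1\min\{1,|\sigma|\}^{1+\kappa}$. In particular $p+\phi_Kv$ is a disc at $p$ with derivative $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $p=0$. Since $\Re\la e,\nu'\ra\leq\dist(e,D)=o(|e|)$ on $E$, the form $\ell_{\nu'}$ is imaginary on $E$ and real on $iE$. This proves (1).

By (P2), for some $c_0>0$ and all small $s>0$ the ball of center $sv$ and radius $c_0s$ lies in $D$. For $e\in E$ write
\[
sv+e=\tfrac12X(2e)+\tfrac12\big(2sv+2e-X(2e)\big).
\]
By \eqref{regular} there are $s_0,C_0>0$ such that $sv+e\in D$ if $0<s\leq s_0$ and $C_0|e|^{1+\alpha}\leq s$. Now $\phi_Kv=(\Re\phi_K)v+(\Im\phi_K)\,iv$, with $iv\in E$. By \eqref{phi}, for large $K$ we have $C_0|2\phi_Kv|^{1+\alpha}\leq\Re\phi_K\leq s_0$. So $\phi_Kv+e\in D$ provided that $C_0|2e|^{1+\alpha}\leq\Re\phi_K$, and (2) follows from \eqref{phi}.
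\end{proof}

\begin{prop}\label{psh}
If $p$ is regular, then $\Omega$ is plurisubharmonic.
\end{prop}

\begin{proof}
Assume $p=0$. Let $\mathcal A$ be the set of holomorphic $f:\Hr\to D$ such that $\tau f(\tau)$ tends, as $\tau\to\infty$ in $\Hr$, to a vector $v$ with $\ell(v)=1$. Changing variable in \eqref{def} gives
\[
b(z):=1/a(z)=\sup\{\Re m: f\in\mathcal A,\ f(m)=z\}.
\]
Let $z(\lambda)$, $|\lambda|\leq1$, be a closed affine disc in $D$. Let $m(\lambda)$ be a polynomial with $0<\Re m(\lambda)<b(z(\lambda))$ for $|\lambda|=1$, and put $z_0=z(0)$, $m_0=m(0)$. Since $b$ is continuous and positive, it is enough to show that $\Re m_0\leq b(z_0)$.

Fix $\lambda_0\in\de\D$. There are $g\in\mathcal A$ and $h\in\Hr$ such that $f(\tau)=g(\tau+h)$ satisfies $f(m(\lambda_0))=z(\lambda_0)$. The function $\dist(g,\de D)$ is an infimum of positive harmonic functions. So Harnack's inequality gives $\dist(f(\tau),\de D)\geq c|1+\tau|^{-2}$ on $\overline\Hr$ for some $c>0$. Hence, for $\lambda$ near $\lambda_0$, the map
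\[
f_\lambda(\tau)=f(\tau)+\big(z(\lambda)-f(m(\lambda))\big)\frac{(1+m(\lambda))^2}{(1+\tau)^2}
\]
belongs to $\mathcal A$, and $f_\lambda(m(\lambda))=z(\lambda)$. Dividing $\de\D$ into finitely many arcs, we obtain a piecewise continuous family $f_\lambda\in\mathcal A$, $\lambda\in\de\D$, with $f_\lambda(m(\lambda))=z(\lambda)$. These maps are continuous on $\overline\Hr$, and $\tau f_\lambda(\tau)\to v_\lambda$ uniformly in $\lambda$.

Let $\mathbb M$ denote the mean over $\lambda\in\de\D$, and put
\[
Q(m,\tau)=\frac1{m-\tau}+\frac1{\overline m+\tau}=\frac{2\Re m}{(m-\tau)(\overline m+\tau)}.
\]
The map
\[
F(\tau)=\frac1{Q(m_0,\tau)}\left[\frac{z_0}{m_0-\tau}+\mathbb M\left(\frac{f_\lambda(\tau)-z(\lambda)}{m(\lambda)-\tau}+\frac{f_\lambda(\tau)}{\overline{m(\lambda)}+\tau}\right)\right]
\]
is holomorphic in $\Hr$, and $F(m_0)=z_0$. If $\tau$ is outside the compact set $m(\overline\D)\subset\Hr$, the mean value property gives $\mathbb M\big(z(\lambda)/(m(\lambda)-\tau)\big)=z_0/(m_0-\tau)$, so that
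\[
F(\tau)=\mathbb M\left(\frac{Q(m(\lambda),\tau)}{Q(m_0,\tau)}\,f_\lambda(\tau)\right).
\]
In particular $F$ is bounded. For $\tau\in i\R$ the function $Q(m(\lambda),\tau)$ is positive and harmonic in $\lambda$, so $F(\tau)$ is an average of points of $\oD$. By (P1), $F(\Hr)\subset D$. Finally, $\tau F(\tau)$ tends to $\mathbb M(v_\lambda\Re m(\lambda))/\Re m_0$, and $\ell$ equals $1$ on this vector. Thus $F\in\mathcal A$ and $\Re m_0\leq b(z_0)$.
\end{proof}

\section{The Green function at a regular point}

\begin{teo}\label{GvP}
Let $p\in\de D$ be regular. For $z\in D$ and $v\in T_p$,
\begin{equation}\label{kob}
\lim_{t\to0^+}\frac{e^{-2k_D(z,p+tv)}}t=\min_{\nu\in N_p}\frac{\Re\ell_\nu(v)}{a_{p,\nu}(z)} .
\end{equation}
Consequently Theorem \ref{main1}(2) holds, and for every $\nu\in N_p$
\begin{equation}\label{inverse}
\Omega_{p,\nu}(z)=\inf_{v\in T_p}\ \lim_{t\to0^+}\frac{L_{D,z}(p+tv)}{t\,\Re\ell_\nu(v)}.
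\end{equation}
\end{teo}

\begin{proof}
Assume $p=0$. As an infimum of continuous functions, $a_{p,\nu}(z)$ is upper semicontinuous in $\nu$. So the minimum in \eqref{kob} is attained and positive; call it $\beta$.

Let $0<s<\beta$. We claim that $v$ lies in the open convex set $sV(z)+T_p$. If not, there is a unit vector $\nu$ such that $\Re\ell_\nu\geq\Re\ell_\nu(v)$ on this set. Since $T_p$ is a cone, this forces $\nu\in N_p$ and $\Re\ell_\nu(v)\leq s\,a_{p,\nu}(z)$, a contradiction. Hence $v=sf'(0)+Cw$, where $f$ is a disc at $p$ with $f(1)=z$, $w\in D$ and $C>0$. For small $t$ the map $F_t=(1-Ct)f+Ctw$ sends $\Hr$ into $D$. Moreover $F_t(1)\to z$ and $F_t(st)=tv+o(t)$. By (P2),
\[
2k_D(z,tv)\leq-\log(st)+o(1).
\]
So the lower limit in \eqref{kob} is at least $\beta$.

Conversely, write $v=v^*+e$ as in Lemma \ref{model}, and let $f_0$ be a disc at $p$ with $f_0'(0)=v^*$. For $\delta>0$ we have $\delta v^*-e\in T_p$, say $\delta v^*-e=Cw$ with $w\in D$, $C>0$. The self-map $x\mapsto(1-Ct)x+Ctw$ of $D$ sends $z$ to $z+O(t)$, and $tv$ to $(1+\delta)tv^*+O(t^2)$. By (P2),
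\[
k_D\big(z,f_0((1+\delta)t)\big)\leq k_D(z,tv)+o(1).
\]
Lemmas \ref{julia} and \ref{harnack} now give, for every $\nu\in N_p$,
\[
a_{p,\nu}(z)\leq e^{2k_D(z,tv)+o(1)}(1+\delta)\,t\,\Re\ell_\nu(v).
\]
Letting $t\to0$ and then $\delta\to0$ proves \eqref{kob}.

Since $\log\tanh k\sim-2e^{-2k}$ as $k\to\infty$, Theorem \ref{main1}(2) follows from \eqref{green}. This gives the inequality $\leq$ in \eqref{inverse}. If $v\in V(z)$, the right side of \eqref{kob} is at least $1$, so the limit in \eqref{inverse} is at most $-2/\ell_\nu(v)$. This gives the other inequality.
\end{proof}

In \eqref{inverse} it suffices to take $v=w-p$, with $w$ in a fixed countable dense subset of $D$. Therefore $\Omega_{p,\nu}(z)$ is Borel measurable on any Borel set of pairs $(p,\nu)$ with $p$ regular.

\section{Extremality}

We first find the behavior of the kernel at its pole.

\begin{prop}\label{pole}
Let $p$ be regular, $v\in C_p$ and $\sigma\in\Hr$. If $\gamma(t)=p+t\sigma v+o(t)$, then
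\[
\lim_{t\to0^+}t\,\Omega(\gamma(t))=-2\Re\frac1{\ell(\sigma v)}.
\]
\end{prop}

\begin{proof}
The lower bound follows from \eqref{bounds}. Write $v=v^*+e$ as in Lemma \ref{model}. Since $v\in C_p$, we have $\ell_{\nu'}(e)=0$ for all $\nu'\in N_p$, and hence $\sigma v^*+\C e\subset T_p$. Let $f_0$ be a disc at $p$ with $f_0'(0)=v^*$. By (P2), $k_D(\gamma(t),f_0(t\sigma))\to0$. By Lemma \ref{julia}, $t\,\Omega(f_0(t\sigma))\leq-2\Re(1/\sigma)/\ell(v)$. Lemma \ref{harnack} gives the upper bound.
\end{proof}

If $N_p$ is a single point, every vector of $T_p$ has the form $\sigma v$. In this case we recover the asymptotics of \cite{BPT} along all non-tangential curves.

\begin{proof}[Proof of Theorem \ref{main1}]
Part (2) was proved in Theorem \ref{GvP}. By Section 2, $\Omega$ is negative, continuous and plurisubharmonic, with convex sublevel sets. It satisfies \eqref{family} by Proposition \ref{pole}.

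Let $u\leq0$ be a plurisubharmonic function satisfying \eqref{family}, and let $f$ be a disc at $p$ with $f(1)=z$. By the Cauchy estimates, $f|_{[0,1]}$ is a $C^1$ curve. Applying (P4) to $u\circ f$ we get $u(z)\leq-2/\ell(f'(0))$. Hence $u\leq\Omega$, which proves (3).

Next, let $G\Subset D$ be open and let $u\in\ps(G)$ satisfy $\limsup u\leq\Omega$ on $\de G$. The function equal to $\max\{u,\Omega\}$ in $G$ and to $\Omega$ elsewhere is plurisubharmonic and negative, and it satisfies \eqref{family}. By (3), $u\leq\Omega$ in $G$. So $\Omega$ is maximal.

Finally, suppose that $z_j\to q\in\de D$ and $a(z_j)<A<\infty$. Take discs $f_j$ at $p$ with $f_j(1)=z_j$ and $\ell(f_j'(0))<A$. A subsequence converges to a map $f:\Hr\to\oD$ with $f(1)=q$, and $|\ell(f(t)-p)|\leq At$ for $t>0$ by \eqref{bounds}. Let $\nu'\in N_q$. The function $\ell_{\nu'}(f-q)$ has non-negative real part and vanishes at $1$, so it vanishes identically. A cluster point $q'$ of $f(t)$ as $t\to0$ therefore satisfies
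\[
\ell_\nu(q'-p)=\ell_{\nu'}(q'-q)=0 .
\]
If $\de D$ contains no segment, then $p=q'=q$. If $\de D$ is $C^1$, then $\nu=\nu'$, since both are normals at $q'$. In either case $\la q-p,\nu\ra=0$, which completes the proof of (1).
\end{proof}

\section{The shape of the boundary at almost every point}

From now on $\alpha=1/(4n+2)$ and $\kappa=\alpha/7$. We call $(p,\nu)\in\Nor(D)$ {\sl good} if
\begin{itemize}
\item[(G1)] $p$ is regular with exponent $\alpha$;
\item[(G2)] there is $A\in GL_n(\C)$ such that, for every $\eps>0$ and a suitable $C_\eps$,
\[
|\Im Aw|^2\leq\eps|Aw|^2+C_\eps\Re\ell_\nu(w)\qquad\hbox{for all }w\in\oD-p .
\]
\end{itemize}

\begin{teo}\label{good}
$\omega_D$-almost every $(p,\nu)$ is good.
\end{teo}

Let $\psi=\dist(\cdot,D)$, a convex $1$-Lipschitz function. Recall that $u-X(u)=\nabla(\psi^2/2)(u)$. At almost every $u$ the map $X$ is differentiable, and $\Pi=dX_u$ is a symmetric real operator with $0\leq\Pi\leq I$. The next lemma improves, at almost every point, the trivial estimate $\psi(X(u)+\Pi h)=o(|h|)$.

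\begin{lemma}\label{contact}
For almost every $u\in\C^n$ we have $\psi(X(u)+\Pi h)=O(|h|^{1+\alpha})$ as $h\to0$.
\end{lemma}

\begin{proof}
Let $\psi_\eta=\psi*\chi_\eta$, where $\chi_\eta$ is a standard mollifier which is positive exactly on the open ball of radius $\eta$. If $\eta\leq r$ and $|v|\leq r$, then $\chi_\eta(\cdot+v)\leq C(r/\eta)^{2n}\chi_{4r}$. The real Hessian $D^2\psi$ is a positive matrix-valued measure, so
\[
D^2\psi_\eta(x+v)\leq C(r/\eta)^{2n}D^2\psi_{4r}(x).
\]
For $x\in\oD$ we have $\psi(x)=0$. Using $|\psi-\psi_\eta|\leq\eta$ we get
\begin{equation}\label{second}
\begin{split}
\psi(x+v)&\leq\psi(x+v)+\psi(x-v)-2\psi(x)\\
&\leq4\eta+C(r/\eta)^{2n}D^2\psi_{4r}(x)[v,v].
\end{split}
\end{equation}
Put $H=D^2\psi_{4r}(X(u))$ and $S_r(u)=\tr(H\Pi)\geq0$. For $|h|\leq r$,
\[
H[\Pi h,\Pi h]\leq r^2\tr(H\Pi^2)\leq r^2S_r(u).
\]
Now $S_r$ is the divergence of the Lipschitz vector field $(\nabla\psi_{4r})\circ X$, which is bounded by $1$. So the integral of $S_r$ over a fixed ball is bounded independently of $r$. Therefore $\sum_k2^{-k/2}S_{2^{-k}}(u)<\infty$ for almost every $u$. For such $u$ take $r=2^{-k}$, $\eta=r^{1+\alpha}$, $x=X(u)$ and $v=\Pi h$ in \eqref{second}. We obtain
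\[
\psi(X(u)+\Pi h)\leq4r^{1+\alpha}+C(u)\,r^{3/2-2n\alpha},\qquad|h|\leq r .
\]
Since $3/2-2n\alpha=1+\alpha$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{good}]
By the coarea formula we can fix $t>0$ such that, at almost every point $u=p+t\nu$ of $\de D_t$, the map $X$ is differentiable and Lemma \ref{contact} applies. At such a point $\Pi\nu=0$. The tangent space of $\Nor(D)$ consists of the vectors
\[
\hat h=(\Pi h,(I-\Pi)h/t),\qquad\Re\la h,\nu\ra=0,
\]
and
\[
\theta(\hat h)=\Im\la\Pi h,\nu\ra,\qquad
t\,d\theta(\hat h,\hat k)=\Im\la\Pi k,(I-\Pi)h\ra-\Im\la\Pi h,(I-\Pi)k\ra .
\]
Suppose that $\ker\Pi$ or $\ker(I-\Pi)$ contains a complex line, and choose $h\neq0$ in that line with $\Re\la h,\nu\ra=0$. Since $\Pi$ is symmetric and $\Im\la x,y\ra=\Re\la x,iy\ra$, we find $\theta(\hat h)=0$ and $d\theta(\hat h,\cdot)=0$. Thus the density of $\omega_D$ vanishes at the point. Consequently, at $\omega_D$-almost every point neither kernel contains a complex line. We show that such a point is good.

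The range of $\Pi$ is the real orthogonal complement of $\ker\Pi$, so it spans $\C^n$ over $\C$. Let $E$ be the real span of a complex basis contained in this range. Then (G1) follows from Lemma \ref{contact}.

A real basis of $\ker(I-\Pi)$ is linearly independent over $\C$. So there is $A\in GL_n(\C)$ which maps $\ker(I-\Pi)$ into $\R^n$, and then
\[
|\Im Aw|^2\leq C\,\Re\la(I-\Pi)w,w\ra,\qquad w\in\C^n.
\]
If $p+w\in\oD$, then $\psi(u+w)\leq t=\psi(u)$. Expanding $\psi^2/2$ to second order at $u$, we get
\[
\tfrac12\Re\la(I-\Pi)w,w\ra\leq t\,\Re\ell_\nu(w)+o(|w|^2).
\]
For any $w\in\oD-p$ and $0<s<1$, convexity allows us to apply this to $sw$. Dividing by $s^2$, with $s$ small and depending on $\eps$ but not on $w$, we obtain (G2).
\end{proof}

\section{Estimates for families of complex geodesics}

For a bounded holomorphic map $f$ on $\Hr$ and a pair $(p,\nu)$ put
\[
J_1(f)=\int_\R\frac{|f(iy)-p|^2}{y^2}\,dy,\qquad
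J_2(f)=\int_\R\frac{\Re\ell_\nu(f(iy)-p)}{|y|^{3-\kappa}}\,dy .
\]

Suppose for the moment that $D$ is strongly convex with smooth boundary, and fix $z\in D$. We recall the following from \cite{Le}. The function $L=L_{D,z}$ is smooth on $\oD\setminus\{z\}$. For each $p\in\de D$ there is a unique complex geodesic $\v_p:\D\to D$ with $\v_p(0)=z$ and $\v_p(1)=p$. It is smooth on $\overline\D$, depends smoothly on $p$, and $L\circ\v_p=\log|\zeta|$. Each geodesic $\v$ has a dual map $\widetilde\v$, holomorphic in $\D$ and smooth on $\overline\D$, such that $\widetilde\v\cdot\v'\equiv1$ and
\[
\widetilde\v(\zeta)\cdot w=\la w,\nu_{\v(\zeta)}\ra/\la\v'(\zeta),\nu_{\v(\zeta)}\ra,\qquad|\zeta|=1 .
\]
Write $\Omega_p=\Omega_{D,p,\nu_p}(z)$. By Theorem \ref{GvP}, $|\Omega_p|=|dL_p|=1/\la\v_p'(1),\nu_p\ra$. Hence the form $\vartheta=d^cL|_{\de D}$ equals $|\Omega_p|\theta$ and, as in \cite[Section 8]{BPT},
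\begin{equation}\label{smooth}
\mu_z=\vartheta\wedge(d\vartheta)^{n-1}=|\Omega_p|^n\omega_D .
\end{equation}
The map $f_p(\sigma)=\v_p\big(\frac{1-\sigma}{1+\sigma}\big)$ is a disc at $p$, with $f_p(1)=z$ and $\ell_{\nu_p}(f_p'(0))=2/|\Omega_p|$.

\begin{prop}\label{energy}
Let $D$ be strongly convex with smooth boundary. The quantities
\[
M=\int_Ddd^c|w|^2\wedge(dd^cL)^{n-1},\qquad\int_{\de D}\big(J_1(f_p)+|\Omega_p|J_2(f_p)\big)\,d\mu_z(p)
\]
are bounded by a constant depending only on $n$, on an upper bound for the diameter of $D$, and on a lower bound for $\dist(z,\de D)$.
\end{prop}

\begin{proof}
Applying Stokes' theorem twice,
\begin{equation}\label{stokes}
M=\int_{\de D}d^c|w|^2\wedge(d\vartheta)^{n-1}=\int_{\de D}|\Omega_p|^{n-1}dd^c|w|^2\wedge\theta\wedge(d\theta)^{n-2}.
\end{equation}
Regard the last integral as one over $\Nor(D)$. The integrand is bounded by \eqref{bounds}. The area of $\Nor(D)$ is at most that of the convex hypersurface $\de D_1$, which is bounded in terms of the diameter. This bounds $M$.

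The formula $e^{is}\cdot p=\v_p(e^{is})$ defines a circle action on $\de D$, with generator $R(p)=i\v_p'(1)$. From $L\circ\v_p=\log|\zeta|$ we get $\vartheta(R)=1$. The semipositive form $dd^cL$ vanishes on the line $\C R$, so $d\vartheta(R,\cdot)=0$. Therefore $\mu_z$ is invariant under the action, and an integrand may be replaced by its mean along orbits. Moreover $\xi\wedge(d\vartheta)^{n-1}=\xi(R)\mu_z$ for every $1$-form $\xi$.

Consider the orbit $q=\v(e^{is})$ of a geodesic $\v=\sum c_k\zeta^k$ with $\v(0)=z$. Here $\v_q(\zeta)=\v(e^{is}\zeta)$, and
\[
J_1(f_q)=2\int_0^{2\pi}\frac{|\v(e^{i(s+t)})-\v(e^{is})|^2}{|e^{it}-1|^2}\,dt .
\]
By Parseval's identity, the mean of this over $s$ is $4\pi\sum k|c_k|^2$. The mean of $d^c|w|^2(R)$ along the orbit is $2\sum k|c_k|^2$. Thus \eqref{stokes} gives $\int J_1(f_p)\,d\mu_z=2\pi M$.

Next, for $|\zeta|=1$,
\[
|\Omega_q|\,\ell_{\nu_q}(\v_q(\zeta)-q)=e^{-is}\,\widetilde\v(e^{is})\cdot\big(\v(e^{is})-\v(e^{is}\zeta)\big).
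\]
The right side extends holomorphically in the variable $e^{is}$, so its mean is $\widetilde\v(0)\cdot\v'(0)(1-\zeta)=1-\zeta$. Taking $\zeta=(1-iy)/(1+iy)$ we obtain
\[
\int_{\de D}|\Omega_p|\,\Re\ell_{\nu_p}(f_p(iy)-p)\,d\mu_z(p)=(2\pi)^n\frac{2y^2}{1+y^2}.
\]
This is integrable against $|y|^{\kappa-3}dy$, which bounds the term with $J_2$.
\end{proof}

We return to an arbitrary bounded convex domain. A limit of the discs $f_p$ need not be differentiable at $0$. At a good point, however, it can still be used to estimate the kernel.

\begin{prop}\label{straight}
Let $(p,\nu)$ be good. Let $f:\Hr\to D$ be holomorphic, with $(f-p)/\sigma\in H^2(\Hr)$ and $J_2(f)<\infty$. If $\Re\ell(f(t)-p)\leq a_0t$ for all $t>0$, then $a(f(1))\leq a_0$.
\end{prop}

\begin{proof}
Assume $p=0$.

{\sl Step 1: decay at $0$.} Let $A$ be as in (G2) and let $q(w)=\sum_j(Aw)_j^2$. Then
\[
\big|q(w)-|Aw|^2\big|\leq2|Aw|\,|\Im Aw| .
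\]
For $\delta>0$ the function $W_\delta(\sigma)=(\sigma+\delta)^{\kappa-1}$ is bounded on $\Hr$, and $\Re W_\delta\geq c|W_\delta|$ with $c=\sin(\kappa\pi/2)$. By (G2), for almost every $\sigma\in i\R$,
\[
\Re\big(q(f)W_\delta\big)\geq|W_\delta|\left(\tfrac c2|Af|^2-C\,\Re\ell(f)\right),
\]
with $C$ independent of $\delta$. The function $q(f)W_\delta/\sigma^2$ belongs to $H^1(\Hr)$, so its integral over $i\R$ vanishes. Hence
\[
\int_\R|Af(iy)|^2\,|W_\delta(iy)|\,\frac{dy}{y^2}\leq\frac{2C}c\,J_2(f).
\]
Thus the maps $fW_\delta^{1/2}/\sigma$ are bounded in $H^2(\Hr)$. Using the pointwise estimate for $H^2$ functions and letting $\delta\to0$, we get
\begin{equation}\label{decay}
|f(\sigma)|\leq C|\sigma|^{(3-\kappa)/2}(\Re\sigma)^{-1/2}.
\end{equation}

{\sl Step 2: smoothing.} Fix $\eta>0$ and let $g=f\circ\phi_\eta$. This map is smooth on $\overline\Hr\setminus\{0\}$, and $\Re\ell(g(t))\leq a_0t$ for $t>0$. By \eqref{phi}, \eqref{decay} and the Cauchy estimates,
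\[
|g(\sigma)|\leq C|\sigma|^{1-\kappa},\qquad|g'(\sigma)|\leq C|\sigma|^{-2\kappa}\qquad(0<|\sigma|\leq1),
\]
where $C$ now depends on $\eta$.

{\sl Step 3: flattening the boundary near $0$.} Choose complex linear coordinates in which the subspace $E$ of (G1) is $i\R^n$. Let $\chi:\R\to[0,1]$ be smooth, supported in $[-1,1]$ and equal to $1$ near $0$. For small $\eps>0$ put $b_\eps(y)=\chi(y/\eps)\Re g(iy)$. This function is supported in $[-\eps,\eps]$, vanishes at $0$, and $|b_\eps'(y)|\leq C|y|^{-2\kappa}$. So its H\"older norm of exponent $1-3\kappa$ is $O(\eps^\kappa)$. By Privalov's theorem there is a holomorphic map $h_\eps:\Hr\to\C^n$, continuous on $\overline\Hr$, such that
\[
\Re h_\eps(iy)=b_\eps(y),\qquad|h_\eps(\sigma)|\leq C\eps^\kappa\min\{1,|\sigma|\}^{1-3\kappa}.
\]
Let $G=g-h_\eps$. Then
\[
G(iy)=(1-\chi(y/\eps))\,g(iy)+e(y),\qquad e(y)=\chi(y/\eps)g(iy)-h_\eps(iy),
\]
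where $e(y)\in E$ and $|e(y)|\leq C\eps^\kappa\min\{1,|y|\}^{1-3\kappa}$. Near $0$ the boundary values of $G$ lie in $i\R^n$, so $G$ extends holomorphically across $0$ by reflection, with $G(0)=0$.

Since $\Re\ell$ vanishes on $E$, the bounded harmonic function $\Re\ell(h_\eps)$ has boundary values $\chi(y/\eps)\Re\ell(g(iy))\geq0$. Thus $\Re\ell(G(t))\leq a_0t$ for $t>0$, and $\Re\ell(G'(0))\leq a_0$.

{\sl Step 4: returning into $D$.} Take $v\in T_p\cap iE$ and $K$ as in Lemma \ref{model}. For small $s>0$ let $F=(1-s)G+s\phi_Kv$. On the boundary,
\[
F(iy)=(1-s)\Big[(1-\chi(y/\eps))\,g(iy)\Big]+s\Big[\phi_K(iy)v+\frac{1-s}s\,e(y)\Big].
\]
The first bracket lies in $\oD$ because $0\in\oD$. Since $(1-3\kappa)(1+\alpha)\geq1+\kappa$, Lemma \ref{model}(2) shows that the second one lies in $\oD$ too, if $\eps$ is small compared with $s$ and $\eta$.

Let $\eps\to0$, then $s\to0$, then $\eta\to0$. Then $F(1)\to f(1)\in D$. By (P1), $F$ is eventually a disc at $p$, and so
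\[
a(F(1))\leq\ell(F'(0))\leq(1-s)a_0+s\,\ell(v).
\]
The continuity of $a$ concludes the proof.
\end{proof}

\section{Reproducing formulas}

Let $D$ be a bounded convex domain. After a translation, we assume that the given point of $D$ is $z=0$.

\begin{lemma}\label{approx}
There are smooth strongly convex domains $G_j$, converging to $D$ in the Hausdorff distance, and bi-Lipschitz maps $p_j$ of $\Nor(D)$ onto $\de G_j$ with the following properties. Here $\nu_j$ is the normal of $G_j$ at $p_j$.
\begin{enumerate}
\item $(p_j,\nu_j)\to(p,\nu)$ uniformly on $\Nor(D)$.
\item The measures $\omega_j=p_j^*\omega_{G_j}$ converge to $\omega_D$ in total variation.
\item $\limsup_ja_{G_j,p_j,\nu_j}(0)\leq a_{D,p,\nu}(0)$ for $\omega_D$-almost every $(p,\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first consider the parallel domains $D_t$. The map $(p,\nu)\mapsto(p+t\nu,\nu)$ identifies $\Nor(D)$ with $\Nor(D_t)$ and pulls $\theta$ back to $\theta+t\,\Im\la d\nu,\nu\ra$. So $\omega_{D_t}\to\omega_D$ in total variation as $t\to0$. Since $D+t\nu\subset D_t$, translating discs and using Lemma \ref{harnack} gives
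\begin{equation}\label{parallel}
a_{D_t,p+t\nu,\nu}(0)\leq e^{2k_D(0,t\nu)}a_{D,p,\nu}(0)\leq(1+O(t))\,a_{D,p,\nu}(0).
\end{equation}

Now fix $t$ and let $B=D_t$. The Minkowski functional $\rho$ of $B$ is locally $C^{1,1}$ off the origin. Let $\chi_k$ be a smooth approximate identity on $SO(2n)$, and put
\[
\rho_k(x)=\int_{SO(2n)}\rho(Ux)\chi_k(U)\,dU+|x|/k,\qquad B_k=\{\rho_k<1\}.
\]
The domains $B_k$ are smooth and strongly convex. On the unit sphere $\rho_k$ and its gradient converge uniformly to those of $\rho$, while the second derivatives are uniformly bounded and converge in measure. Identify $\de B$ with $\de B_k$ by the radial projection $x\mapsto x_k$. Then points and normals converge uniformly, and $\omega_{B_k}\to\omega_B$ in total variation.

The curvatures of the $\de B_k$ are uniformly bounded. By Blaschke's rolling theorem, $B_k$ contains a ball of a fixed radius $r$ tangent at $x_k$. For small $s>0$ let $w_k=x_k-s\nu_{x_k}$. The disc cut out of this ball by the complex normal line shows that $a_{B_k,x_k}(w_k)\leq2rs/(2r-s)$. By Lemma \ref{harnack},
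\[
\limsup_ka_{B_k,x_k}(0)\leq\frac{2rs}{2r-s}\,e^{2k_B(0,x-s\nu_x)}.
\]
Every $x\in\de B$ is regular, so by \eqref{kob} the right side tends to $a_{B,x}(0)$ as $s\to0$.

Finally take $t=1/j$ and $G_j=B_k$. We choose $k$ so large that the errors in the points, the normals and the measures are less than $1/j$, and that $a_{B_k,x_k}(0)\leq a_{B,x}(0)+1/j$ outside a set of $\omega_D$-measure $2^{-j}$. Then (1) and (2) hold, and (3) follows from \eqref{parallel} and the Borel--Cantelli lemma.
\end{proof}

\begin{lemma}\label{weak}
The Demailly measures $\mu^j$ of $G_j$ at $0$ converge weakly to the Demailly measure $\mu_0$ of $D$.
\end{lemma}

\begin{proof}
Let $L=L_{D,0}$ and $L_j=L_{G_j,0}$. There are $\delta_j\to0$ such that $(1-\delta_j)D\subset G_j\subset(1+\delta_j)D$. Hence
\[
L\big(w/(1+\delta_j)\big)\leq L_j(w)\leq L\big(w/(1-\delta_j)\big)
\]
wherever the terms are defined. So $L_j\to L$ locally uniformly in $D\setminus\{0\}$. Also, given $\eps>0$, there is a compact set $Y\subset D$ such that $|L_j|<\eps$ on $G_j\setminus Y$ for large $j$.

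It suffices to test on smooth functions $F$ vanishing near $0$. By \eqref{demailly},
\[
\mu^j(F)=\int_{G_j}|L_j|\,dd^cF\wedge(dd^cL_j)^{n-1}.
\]
Insert a cut-off function with compact support in $D$, equal to $1$ on $Y$. The resulting integrals converge, by the continuity of the Monge--Amp\`ere operator under locally uniform convergence \cite{BT}. The error is $O(\eps)$ uniformly in $j$, by the bound for $M$ in Proposition \ref{energy}. The corresponding integral for $L$ converges absolutely, by \eqref{demailly} applied to $|w|^2$. Therefore $\mu^j(F)\to\mu_0(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The first assertion is contained in Theorem \ref{good}. Write $\omega=\omega_D$, and consider on $\Nor(D)$ the functions
\[
m=|\Omega_{D,p,\nu}(0)|,\qquad m_j=|\Omega_{G_j,p_j,\nu_j}(0)| .
\]
They are uniformly bounded by \eqref{bounds}. By Theorem \ref{good} and Lemmas \ref{model} and \ref{approx},
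\begin{equation}\label{liminf}
\liminf_jm_j\geq m>0\qquad\omega\hbox{-almost everywhere}.
\end{equation}
We claim that $m_j\to m$ in $\omega$-measure.

Let $f_j$ be the geodesic disc of $G_j$ at $p_j$ considered in Section 6. Put $I_j=J_1(f_j)+m_jJ_2(f_j)$, computed with respect to $(p_j,\nu_j)$. Proposition \ref{energy} and \eqref{smooth} give $\int I_j\,m_j^n\,d\omega_j\leq C$. Hence, for $\Lambda,\eta>0$,
\[
\omega\{I_j>\Lambda\}\leq\|\omega-\omega_j\|+\omega\{m_j<\eta\}+\frac C{\Lambda\eta^n}.
\]
By \eqref{liminf}, $\limsup_j\omega\{m_j<\eta\}\leq\omega\{m\leq\eta\}$, and this tends to $0$ with $\eta$. Thus
\begin{equation}\label{tight}
\lim_{\Lambda\to\infty}\ \limsup_j\ \omega\{I_j>\Lambda\}=0 .
\end{equation}

Suppose that the claim is false. By \eqref{liminf}, there is $\delta>0$ such that $\omega\{m_j>m+\delta\}\geq\delta$ for infinitely many $j$. By \eqref{tight} there is $\Lambda$ such that the sets $\{m_j>m+\delta,\ I_j\leq\Lambda\}$ have measure at least $\delta/2$ for infinitely many $j$. Since $\omega$ is finite, the points lying in infinitely many of these sets form a set of positive measure. By Theorem \ref{good} we may choose a good point $(p,\nu)$ among them.

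Along a subsequence of the corresponding indices, $f_j$ converges locally uniformly to a map $f:\Hr\to D$ with $f(1)=0$. The boundary values then converge weakly$^*$ in $L^\infty$. The maps $(f_j-p_j)/\sigma$ are bounded in $H^2(\Hr)$, so $(f-p)/\sigma\in H^2(\Hr)$. The integrands in $J_2(f_j)$ are non-negative; testing them on compact subsets of $\R\setminus\{0\}$ gives $J_2(f)\leq\Lambda/\delta$. Finally, by \eqref{bounds},
\[
\Re\ell_{\nu_j}(f_j(t)-p_j)\leq\frac{2t}{m_j}\leq\frac{2t}{m+\delta},\qquad t>0,
\]
and this passes to the limit. Proposition \ref{straight} now gives $2/m\leq2/(m+\delta)$, which is absurd. The claim is proved.

For $F\in C^0(\C^n)$, Lemmas \ref{approx} and \ref{weak}, together with \eqref{smooth} and the claim, yield
\[
\mu_0(F)=\lim_j\int_{\Nor(D)}F(p_j)\,m_j^n\,d\omega_j=\int_{\Nor(D)}F(p)\,m^n\,d\omega .
\]
This identifies Demailly's measure. The reproducing formula follows from \eqref{demailly}.
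\end{proof}

\section{Two examples}

\begin{example}\label{polydisc}
Let $D=\D^n$. The density of $\omega_D$ vanishes where some $|p_j|<1$. The rest of $\Nor(D)$ is parametrized by $p=(e^{it_1},\ldots,e^{it_n})$ and $\nu=(x_1p_1,\ldots,x_np_n)$, with $x$ in the positive part $S_+$ of the unit sphere of $\R^n$. There $\theta=\sum x_jdt_j$, and so $\omega_D=(n-1)!\,dS(x)\,dt$.

Let $P_j=(1-|z_j|^2)/|p_j-z_j|^2$. By Julia's lemma, a disc $f$ at $p$ with $f(1)=z$ satisfies $-\overline p_jf_j'(0)\geq2/P_j$. Equality holds for all $j$ when the components are M\"obius maps onto $\D$. Hence
\[
\Omega_{D,p,\nu}(z)=-\Big(\sum_jx_j/P_j\Big)^{-1}.
\]
In polar coordinates,
\[
(n-1)!\int_{S_+}\Big(\sum_jx_j/P_j\Big)^{-n}dS(x)=\int_{\R^n_+}e^{-\sum x_j/P_j}\,dx=P_1\cdots P_n .
\]
Thus Theorem \ref{main2} gives the classical Poisson integral over the torus. For $x=(1,0,\ldots,0)$ the kernel is $-P_1$, which does not tend to $0$ on the face $\{|z_2|=1\}$. So the last assertion of Theorem \ref{main1}(1) does need a hypothesis on $\de D$.
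\end{example}

\begin{example}\label{counter}
Let $\delta=10^{-4}$ and
\[
D=\{w\in\C^2:\ r(w)<1\},\qquad r(w)=|w_1w_2|^2+\delta|w|^2 .
\]
This is a bounded, strongly pseudoconvex, complete Reinhardt domain with real analytic boundary. Its Green function with pole $0$ is the logarithm of its Minkowski functional. Therefore
\[
\frac{\de L_{D,0}}{\de\nu_p}(p)=\frac1{\la p,\nu_p\ra},\qquad\int_{\de D}\frac{\omega_{\de D}(p)}{\la p,\nu_p\ra^2}=\mu_0(\de D)=(2\pi)^2 .
\]
The kernel $\Omega_{D,p}$ of \cite{BST} is the greatest negative plurisubharmonic function $u$ such that
\[
\limsup_{t\to1^-}(1-t)\,u(\gamma(t))\leq-2\Re\la\gamma'(1),\nu_p\ra^{-1}
\]
for all smooth curves $\gamma$ ending transversally at $\gamma(1)=p$. Applying (P4), transferred to $\D$, to the disc $\zeta\mapsto\zeta p$ gives $|\Omega_{D,p}(0)|\geq1/\la p,\nu_p\ra$ for all $p$.

Now let $p\in\de D$ satisfy $e^{2\pi}\delta|p|^2<|p_1p_2|^2/2$. This is an open condition, and it holds when $|p_1|=|p_2|$. Put
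\[
f(\zeta)=\zeta e^{(\zeta^2-1)/4}\big(p_1e^{h(\zeta)},\,p_2e^{-h(\zeta)}\big),\qquad h(\zeta)=\frac{i\pi}4(\zeta^3-3\zeta+2).
\]
For $\zeta=e^{it}$ and $s=\sin t$ we have $\Re h=\pi s^3$ and $|e^{(\zeta^2-1)/4}|=e^{-s^2/2}$. Hence
\[
r(f(\zeta))\leq|p_1p_2|^2(1-s^2/2)+\delta|p|^2(1+e^{2\pi}s^2)\leq1,
\]
and $f(\D)\subset D$ by the maximum principle. Since $h(1)=0$, $h(-1)=i\pi$ and $h'(\pm1)=0$, we have
\[
f(0)=0,\qquad f(1)=f(-1)=p,\qquad f'(1)=-f'(-1)=\tfrac32\,p .
\]
Let $P(\zeta)=(1-|\zeta|^2)/|1-\zeta|^2$ and $c=2/(3\la p,\nu_p\ra)$. By (P4) at the point $1$, the subharmonic function $\Omega_{D,p}\circ f+cP$ is non-positive. Applying (P4) to this function at $-1$ we get $\Omega_{D,p}(f(\zeta))\leq-cP(\zeta)-cP(-\zeta)$. At $\zeta=0$ this reads
\[
|\Omega_{D,p}(0)|\geq\frac43\,\frac{\de L_{D,0}}{\de\nu_p}(p).
\]
So the first identity in \eqref{classical} fails on an open subset of $\de D$. Moreover $|\Omega_{D,p}(0)|^2\omega_{\de D}$ dominates a measure of mass greater than $(2\pi)^2$. Thus the second identity fails as well, and the kernel does not even reproduce the constants.
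\end{example}

\end{document}
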